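# A short proof of Molchan's results on the persistence of fractionally integrated fractional Brownian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta_{\alpha,H}$ be the persistence exponent of fractional Brownian noise with Hurst parameter $H$, integrated $\alpha$ times. Molchan proved that this exponent exists, is invariant under $(\alpha,H)\to(\alpha+2H-1,1-H)$ and does not increase with $\alpha$. He also found its behavior at the boundary of the parameter domain. We derive all of this from one elementary formula for the covariance and from classical Gaussian inequalities, with no spectral analysis, hypergeometric functions or continuity theorem for exponents. The argument also closes the logarithmic gap in his estimate for $\alpha+H\downarrow1$. A supplement shows that the decrease in $\alpha$ is strict, so the conjectured identity $\theta_{2,H}=H(1-H)$ is false.

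## 1. The problem and the results

***Introduction.*** By a *GS process* we mean a centered stationary Gaussian process $X$ with unit variance and continuous paths. If $r$ is its correlation function, put

$$\theta(r,\ell)=-\lim_{T\to\infty}T^{-1}\ln P(X<\ell\text{ on }[0,T]),\qquad \theta(r)=\theta(r,0).$$

A self-similar process $x$ has *persistence exponent* $\theta$ if $P(x<1\text{ on }[0,T])=T^{-\theta+o(1)}$. Its *dual* is the stationary process $x(e^t)/\sqrt{Ex^2(e^t)}$.

Let $w_H$ be fractional Brownian motion (FBM), $0<H<1$, and let $k_a(x)=x_+^{a-1}/\Gamma(a)$. We study

$$I_{\alpha,H}(t)=\int_0^t k_\alpha(t-x)\,dw_H(x)=\frac{d}{dt}(k_\alpha*w_H)(t),\qquad \alpha+H>1. \tag{1}$$

For $\alpha<1$ this is a fractional derivative of order $1-\alpha<H$ of a Hölder path [17, §13]. So in all cases the paths are continuous and start at $0$. The persistence exponent of (1) is denoted by $\theta_{\alpha,H}$. Throughout,

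$$\bar H=1-H,\quad h=H\wedge\bar H,\quad \kappa=\alpha+H-1,\quad \beta=\alpha+2H-1,\quad s(t)=\sinh(t/2).$$

***Background.*** The values $\theta_{1,H}=\bar H$ and $\theta_{2,1/2}=1/4$ are due to Molchan [10] and Sinai [18]; see the survey [4]. Molchan and Khokhlov [14] conjectured that $\theta_{2,H}=H\bar H$. Aurzada and Dereich [2] showed that $\theta_{\alpha,1/2}$ is monotone in $\alpha$. Aurzada and Kilian [3] found the asymptotics of $\theta_{2,H}$ as $h\to0$, and bounded $\theta_{\alpha,1/2}$ between $c\kappa^{-1}$ and $C\kappa^{-2}$ as $\kappa\to0$. The whole two-parameter family was treated by Molchan [13].

***Motivation.*** The proofs in [13] start from the spectral density of the dual process and a hypergeometric series for its correlation. They need a separate construction for each assertion, including a verification of the Dembo–Mukherjee continuity lemma [6] and a four-step decoupling argument for small $\kappa$. We show that the dual correlation is an average of one elementary function, and that the results can be read off from this average.

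***Results and comments.*** Statements 1.3, 1.5 and 1.7 below correspond to the statements with the same numbers in [13]. No result of [13] is used. Put

$$\rho(t)=\rho_h(t)=\frac{\cosh((1/2-h)t)}{\cosh(t/2)}. \tag{2}$$

**Lemma 1.1** (*Covariance*). Let $\xi$ be a standard exponential variable. For $t\ge0$ define

$$r_{\kappa,h}(t)=E\rho_h(V),\qquad\text{where}\quad s(V)=e^{\xi/(2\kappa)}s(t). \tag{3}$$

Then

$$EI_{\alpha,H}(t_1)I_{\alpha,H}(t_2)=\frac{\Gamma(2H+1)}{2\kappa\,\Gamma(\alpha)\Gamma(\beta)}\,(t_1t_2)^\kappa\, r_{\kappa,h}(|\ln(t_1/t_2)|). \tag{4}$$

**Consequence 1.2.** a) The dual of $I_{\alpha,H}$ has correlation $r_{\kappa,h}$. The function $\rho_h(t)$ is positive and decreases in $t$ and in $h$, while $V$ increases in $t$ and decreases in $\kappa$. Hence $r_{\kappa,h}(t)$ is positive, decreases in $t$ and in $h$, and increases to $\rho_h(t)$ as $\kappa\uparrow\infty$.

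b) The map $(\alpha,H)\to(\beta,\bar H)$ preserves $\kappa$ and $h$ and exchanges $\alpha$ with $\beta$. Hence

$$I_{\alpha,H}/\sqrt{\Gamma(2H+1)}\ =_{law}\ I_{\beta,\bar H}/\sqrt{\Gamma(2\bar H+1)} .$$

The case $\alpha=1$ of b) is contained in Jost's transformation formula [8]. Some cases of the monotonicity in a), with $\alpha\in\{1,2\}$, were proved by direct estimates in [12].

**Statement 1.3** (*Interior of the domain*).

a) The exponents of $I_{\alpha,H}$ and of its dual exist, and $\theta_{\alpha,H}=\theta(r_{\kappa,h})\in(0,\infty)$. In particular, $\theta_{\alpha,H}=\theta_{\alpha+2H-1,\,1-H}$.

b) The function $\alpha\to\theta_{\alpha,H}$ is non-increasing.

**Consequence 1.4.** If $H\le1/2$, then $\theta_{\alpha,H}=\theta_{\beta,\bar H}\ge\theta_{\alpha,\bar H}$. Comparison with FBM gives $\theta_{\alpha,H}\le\bar H$ for $\alpha\ge1$, and $\theta_{\alpha,H}\le H$ for $\beta\ge1$.

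**Statement 1.5** (*Boundary of the domain*). Fix $\varepsilon>0$.

i) $\theta_{\infty,H}:=\lim_{\alpha\to\infty}\theta_{\alpha,H}=\theta(\rho_h)$.

ii) As $h\to0$, $\ \theta_{\alpha,H}/h=1+O(h^{1/4})$ uniformly in $\kappa\in[\varepsilon,\infty]$.

iii) There are $c,C>0$, depending only on $\varepsilon$, such that $c\kappa^{-2}\le\theta_{\alpha,H}\le C\kappa^{-2}$ for $H\bar H\ge\varepsilon$ and all small $\kappa$. More precisely, for fixed $H$ and $\kappa\downarrow0$,

$$\theta_{\alpha,H}\sim\frac{\sin^2\pi H}{2\pi^2}\cdot\frac{M_\kappa^2}{\kappa},\qquad M_\kappa=E\max_{[0,1]}w_\kappa\asymp\kappa^{-1/2}. \tag{5}$$

***Remark 1.6.*** In [13], ii) has no rate, and the lower bound in iii) is $c\kappa^{-2}/\ln(1/\kappa)$.

***The Laplace transform of FBM.*** Let $L(t)=\int_0^\infty e^{-x/t}dw_H(x)$. As in [13], we take the value $\theta(\rho_{1/2})=3/16$ from [15]. It serves only to evaluate the constants in (6).

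**Statement 1.7.** The process $L$ and its dual both have exponent $\theta_{\infty,H}$, and

$$\tfrac38\,h\le\theta_{\infty,H}\le h\wedge\tfrac38\sqrt{H\bar H}\le\tfrac3{16}. \tag{6}$$

Display (12) of [13] prints the square-root term on the left for $H$ near $1/2$. The proof there, in (76) and (77), obtains it on the right, as in (6).

***A supplement.*** The refutation of the conjecture in [13] assumes that the decrease in $\alpha$ is strict. The next statement removes this assumption. The other proofs do not use it.

**Statement 1.8.** The function $\alpha\to\theta_{\alpha,H}$ is strictly decreasing. Hence $\theta_{2,H}>\theta_{2,\bar H}$ for $H<1/2$, and the formula $\theta_{2,H}=H\bar H$ fails for at least one member of every pair $H\neq\bar H$.

## 2. Auxiliary statements

We use the following classical facts about continuous centered Gaussian processes on compact sets [1, 9, 19].

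- *Slepian's lemma.* Of two processes with equal variances, the one with the larger covariance is at least as likely to stay below a given level. In particular, if the covariance is non-negative, the events of staying below given levels on two intervals are positively correlated.
- *Concentration.* Let $F$ be the maximum of a process whose variances are at most $v$. Then $P(F\ge EF+y)$ and $P(F\le EF-y)$ are at most $e^{-y^2/(2v)}$ for $y>0$.
- *Sudakov–Fernique inequality.* Larger increment variances give a larger expected maximum.
- *Dudley's and Sudakov's entropy bounds.* For FBM they give $M_\kappa\asymp\kappa^{-1/2}$ as $\kappa\to0$; see [5, Theorem 1].

We also need the shift inequality of [2]. Let $\zeta$ lie in the closed linear span of $X$, and put $\varphi(t)=E\zeta X(t)$. Then, for every measurable set $A$ of paths,

$$\sqrt{-\ln P(X+\varphi\in A)}\le\sqrt{-\ln P(X\in A)}+\|\zeta\|_2/\sqrt2. \tag{7}$$

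Indeed, the Cameron–Martin formula gives $P(X\in A)=E[e^{-\zeta-\|\zeta\|_2^2/2};X+\varphi\in A]$. Hölder's inequality then gives $-\ln P(X+\varphi\in A)\le-p\ln P(X\in A)+q\|\zeta\|_2^2/2$ for conjugate $p,q$. Minimizing over $p$ yields (7).

In the rest of this section $X$ is a GS process with correlation $r\ge0$, and

$$S=S(r)=\int_0^\infty r(t)\,dt,\qquad m(\delta)=E\max_{[0,\delta]}X .$$

By Slepian's lemma, $-\ln P(X<\ell\text{ on }[0,T])$ is subadditive in $T$. For $\ell\ge0$ it is finite when $T$ is small, by continuity of the paths. Therefore $\theta(r,\ell)$ exists, is finite, and satisfies

$$\theta(r,\ell)\le-\ln P(X<\ell\text{ on }[0,1]). \tag{8}$$

Moreover, $r_1\ge r_2$ implies $\theta(r_1)\le\theta(r_2)$, and $\theta(r(a\,\cdot))=a\theta(r)$ for $a>0$. For the Ornstein–Uhlenbeck process, $\theta(e^{-t})=1$ [19].

**Statement 2.1** (*Duality*). Let $x$ be a continuous self-similar process of index $\kappa>0$ with $x(0)=0$ and dual $X$. Then $x$ has exponent $\theta(r)$.

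*Proof.* We follow the shift method of [10, 11], with one shift that serves for every $r\ge0$. Write $x(e^t)=\sigma e^{\kappa t}X(t)$. Choose $t_0>0$ with $c=P(x<1\text{ on }[0,t_0])>0$. By Slepian's lemma and stationarity,

$$P(x<1\text{ on }[0,T])\ge c\,P(X<0\text{ on }[0,\ln(T/t_0)]).$$

For the converse, take $\zeta=a\int_0^\infty e^{-\kappa u}X(u)\,du$. For $t\ge0$ and a large constant $a$,

$$\varphi(t)\ge a e^{-\kappa t}\int_0^\infty e^{-\kappa u}r(u)\,du\ge e^{-\kappa t}/\sigma .$$

Thus $X+\varphi<e^{-\kappa t}/\sigma$ forces $X<0$, and (7) gives

$$\sqrt{-\ln P(X<0\text{ on }[0,\ln T])}\le\sqrt{-\ln P(x<1\text{ on }[0,T])}+\|\zeta\|_2/\sqrt2 .$$

Since $\zeta$ does not depend on $T$, the claim follows. ∎

**Statement 2.2** (*Bounds for the exponent*). Let $S<\infty$. Then, for $\ell>0$,

$$\sqrt{\theta(r)}\le\sqrt{\theta(r,\ell)}+\ell/\sqrt{4S}. \tag{9}$$

If $r$ is also non-increasing, then for every $\delta>0$

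$$\frac{m(\delta)}{\sqrt{4S+6\delta}}\le\sqrt{\theta(r)}\le1+\frac{m(1)+2}{\sqrt{4S}}. \tag{10}$$

*Proof.* Put $S_a=\int_0^a r$ and $\zeta=\frac{\ell}{2S_a}\int_{-a}^{T+a}X(u)\,du$. Then $\varphi\ge\ell$ on $[0,T]$, and $\|\zeta\|_2^2\le\ell^2(T+2a)S/(2S_a^2)$. Apply (7) to the paths that stay below $\ell$ on $[0,T]$, and divide by $\sqrt T$. Letting $T\to\infty$ and then $a\to\infty$ gives (9).

For $\ell=m(1)+2$, concentration and (8) give $\theta(r,\ell)\le-\ln(1-e^{-2})<1$. So (9) yields the right side of (10).

For the left side, let $J_j=[(j-1)\delta,j\delta]$ and

$$F=\sum_{j=1}^N\max_{J_j}X=\max_{t_1\in J_1,\dots,t_N\in J_N}\ \sum_{j=1}^NX(t_j).$$

Then $EF=Nm(\delta)$. Since $|t_i-t_j|\ge(|i-j|-1)\delta$, each sum $\sum_j X(t_j)$ has variance at most

$$N\Big(3+2\sum_{j\ge1}r(j\delta)\Big)\le N(3+2S/\delta).$$

By concentration,

$$P(X<0\text{ on }[0,N\delta])\le P(F\le0)\le\exp\Big(-\frac{N\delta\,m(\delta)^2}{4S+6\delta}\Big).\qquad∎$$

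The upper bound in (10) follows the plan of the upper bound for small $\kappa$ in [13]. The lower bound replaces the decoupling argument there.

**Statement 2.3** (*Perturbation*). Let $r_1,r_2\ge0$ be correlation functions of GS processes, with $S(r_1)<\infty$.

a) Let $g\ge0$ be the correlation function of a GS process. If $0<\eta\le\eta_0(g)$ and $r_1\ge(1-\eta)r_2+\eta g$, then

$$\sqrt{\theta(r_1)}\le\sqrt{\theta(r_2)}+\eta+\eta^{1/4}/\sqrt{4S(r_1)}. \tag{11}$$

b) Let $\gamma,h\in(0,1]$ and $0<\eta\le\eta_0(\gamma)$. If $r_2(t)\ge e^{-ht}$ and $r_1(t)\ge r_2(t)e^{-\eta(1\wedge t)^\gamma}$, then

$$\sqrt{\theta(r_1)}\le\sqrt{\theta(r_2)}+\eta+\eta^{1/4}\sqrt h. \tag{12}$$

Here $\eta_0\in(0,1)$ depends only on the indicated argument.

*Proof.* a) Let $X_1,X_2,Z$ be independent, with correlations $r_1,r_2,g$. Slepian's lemma, applied to $X_1$ and $\sqrt{1-\eta}\,X_2+\sqrt\eta\,Z$, shows that on any interval

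$$P(X_1<\eta^{1/4})\ge P(X_2<0)\,P(Z<\eta^{-1/4}).$$

By (8) and concentration, $\theta(g,\eta^{-1/4})\le\eta^2$ for small $\eta$. Hence $\theta(r_1,\eta^{1/4})\le\theta(r_2)+\eta^2$, and (9) gives (11).

b) The function $g(t)=e^{-t}(1-t^\gamma)_+$ is convex and non-increasing on $[0,\infty)$, so it is a correlation function by Pólya's criterion. The corresponding process is continuous because $1-g(t)=O(t^\gamma)$. We have

$$r_1\ge r_2\,[1-\eta+\eta(1-t^\gamma)_+]\ge(1-\eta)r_2+\eta g,\qquad 4S(r_1)\ge4e^{-\eta}/h\ge1/h.$$

So a) applies and gives (12). ∎

Adding a small independent process and then changing the level is a familiar device in continuity theorems for exponents; see [6, 7]. Pólya-type comparison functions are used in [3].

## 3. Proof of the results

### Proof of Lemma 1.1

Put $K_{a,b}(t_1,t_2)=\int_0^\infty k_a(t_1-y)k_b(t_2-y)\,dy$ and $c_H=\Gamma(2H+1)/2$. Direct integration gives

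$$Ew_H(t_1)w_H(t_2)=\tfrac12\big(t_1^{2H}+t_2^{2H}-|t_1-t_2|^{2H}\big)=c_H(K_{1,2H}+K_{2H,1}). \tag{13}$$

Since $k_a*k_b=k_{a+b}$, convolution with $k_\alpha$ in both variables adds $\alpha$ to both indices of $K$. So $k_\alpha*w_H$ has covariance $c_H(K_{\alpha+1,\beta+1}+K_{\beta+1,\alpha+1})$. This is the integral of $c_H(K_{\alpha,\beta}+K_{\beta,\alpha})$ over $[0,t_1]\times[0,t_2]$. By (1), the covariance of $I_{\alpha,H}$ therefore equals $c_H(K_{\alpha,\beta}+K_{\beta,\alpha})$ almost everywhere.

Let $t_1>t_2$, and put $t=\ln(t_1/t_2)$ and $d=t_1-t_2=2\sqrt{t_1t_2}\,s(t)$. Substitute $v=t_2-y$ and then $e^u=(d+v)/v$. We have

$$v(d+v)=\frac{d^2}{(2s(u))^2},\qquad \Big|\frac{dv}{du}\Big|=\frac{d}{(2s(u))^2},\qquad \alpha-1=\kappa-H,\qquad\beta-1=\kappa-\bar H .$$

Hence

$$\Gamma(\alpha)\Gamma(\beta)(K_{\alpha,\beta}+K_{\beta,\alpha})=\int_0^{t_2}\big(v(d+v)\big)^{\kappa-1/2}\,2\cosh\big((\tfrac12-H)u\big)\,dv=(t_1t_2)^\kappa\int_t^\infty\rho(u)\coth\frac u2\,\Big(\frac{s(t)}{s(u)}\Big)^{2\kappa}du .$$

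On the other hand, (3) gives $P(V>u)=(s(t)/s(u))^{2\kappa}$ for $u\ge t$. Therefore

$$r_{\kappa,h}(t)=\kappa\int_t^\infty\rho(u)\coth\frac u2\,\Big(\frac{s(t)}{s(u)}\Big)^{2\kappa}du. \tag{14}$$

This proves (4) almost everywhere. Both sides of (4) are continuous, so it holds everywhere. ∎

### Proof of Statement 1.3

By Consequence 1.2, $r_{\kappa,h}$ is positive. So Statement 2.1 gives $\theta_{\alpha,H}=\theta(r_{\kappa,h})<\infty$, which depends only on $(\kappa,h)$. Since $r_{\kappa,h}\le\rho\le2e^{-ht}$ and $m(1)>0$, the exponent is positive by (10). Part b) is Slepian's lemma, because $r_{\kappa,h}$ increases with $\kappa$. ∎

### Proof of Statement 1.5 (i, ii)

***Comparison of $\rho$ with $e^{-ht}$.*** From (2),

$$0\le\rho(t)e^{ht}-1=\frac{e^{-(1-2h)t}(1-e^{-2ht})}{1+e^{-t}}\le2ht\,e^{-(1-2h)t}.$$

Since $te^{-t/2}\le1\wedge t$, we obtain

$$\rho(t)e^{-2h(1\wedge t)}\le e^{-ht}\le\rho(t), \tag{15}$$

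where the left inequality holds for $h\le1/4$ and the right one for all $h$.

***Comparison of $r_{\kappa,h}$ with $\rho$.*** Let $0<\gamma\le1\wedge\kappa$. Define $v(x)$ by $s(v(x))=e^xs(t)$, so that $V=v(\xi/(2\kappa))$. For $x\ge0$,

$$v'(x)=2\tanh(v/2)\le2\big[1\wedge e^x\tanh(t/2)\big]\le2e^{\gamma x}(1\wedge t)^\gamma .$$

Hence

$$EV-t=\int_0^\infty v'(x)e^{-2\kappa x}dx\le\frac2\kappa(1\wedge t)^\gamma .$$

Next,

$$-(\ln\rho)'(t)=\int_{1/2-h}^{1/2}\Big(\tanh at+\frac{at}{\cosh^2at}\Big)da\in[0,2h],$$

so $\rho(V)\ge\rho(t)e^{-2h(V-t)}$. Jensen's inequality now gives

$$\rho(t)\exp\Big(-\frac{4h}\kappa(1\wedge t)^\gamma\Big)\le r_{\kappa,h}(t)\le\rho(t). \tag{16}$$

***Passage to the exponents.*** Apply Slepian's lemma and (12), with $r_2=\rho$, first to (16) and then to (15). When $\eta=4h/\kappa$, respectively $h$, is small enough, we get

$$0\le\sqrt{\theta_{\alpha,H}}-\sqrt{\theta(\rho)}\le\eta+\eta^{1/4}\sqrt h,\qquad\quad 0\le\sqrt h-\sqrt{\theta(\rho)}\le2h+(2h)^{1/4}\sqrt h .$$

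The first estimate, with $\gamma=1$ and $\kappa\to\infty$, proves i). With $\gamma=1\wedge\varepsilon$, both right sides are $O(h^{3/4})$ uniformly in $\kappa\ge\varepsilon$. This proves ii). ∎

### Proof of Statement 1.5 (iii)

Fix $h$, write $r=r_{\kappa,h}$, and let $\kappa\downarrow0$. We evaluate the two quantities that appear in (10).

***The integral.*** By (14), Fubini's theorem and monotone convergence,

$$\frac S\kappa\to\int_0^\infty u\rho(u)\coth\frac u2\,du=\int_0^\infty u\,\frac{e^{-hu}+e^{-(1-h)u}}{1-e^{-u}}\,du=\sum_{n\in\mathbb Z}\frac1{(n+h)^2}=\frac{\pi^2}{\sin^2\pi H}.$$

***The expected maximum.*** By (3),

$$1-r(t)=\int_0^\infty|\rho'(u)|\,P(V>u)\,du=\int_0^\infty|\rho'(u)|\Big(1\wedge\frac{s(t)}{s(u)}\Big)^{2\kappa}du .$$

For $0<t\le1$ we have $t/2\le s(t)\le t$, and therefore

$$\int_0^\infty\frac{|\rho'(u)|\,du}{(1\vee2s(u))^{2\kappa}}\le\frac{1-r(t)}{t^{2\kappa}}\le\int_0^\infty\frac{|\rho'(u)|\,du}{s(u)^{2\kappa}} .$$

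Both bounds tend to $\int_0^\infty|\rho'|=1$ by dominated convergence. So on $[0,1]$ the increment variances of the dual process are uniformly $2+o(1)$ times those of $w_\kappa$. By the Sudakov–Fernique inequality,

$$m(\delta)=(\sqrt2+o(1))\,\delta^\kappa M_\kappa\quad\text{uniformly in }\delta\in(0,1].$$

***Conclusion.*** Take $\delta=\kappa^2$ in (10). Then $\delta^\kappa\to1$, $\delta=o(S)$ and $M_\kappa\to\infty$. Both sides of (10) are thus asymptotic to $M_\kappa/\sqrt{2S}$, which is (5).

If $H\bar H\ge\varepsilon$, then $h\ge\varepsilon$. By Consequence 1.2, $\theta(r_{\kappa,\varepsilon})\le\theta_{\alpha,H}\le\theta(r_{\kappa,1/2})$. This gives the uniform bounds. ∎

### Proof of Statement 1.7

The process $L(t)=\int_0^\infty e^{-y}w_H(ty)\,dy$ is continuous and $H$-self-similar, with $L(0)=0$. The double Laplace transform of $K_{a,b}$ is $p^{-a}q^{-b}/(p+q)$. So (13) gives

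$$EL(1/p)L(1/q)=c_H\frac{p^{1-2H}+q^{1-2H}}{p+q}=c_H(pq)^{-H}\rho(\ln(p/q)).$$

The dual correlation is therefore $\rho$, and Statements 2.1 and 1.5 i) identify both exponents with $\theta_{\infty,H}$.

Put $a=1/2-h$ and $b=\sqrt{H\bar H}$, so that $a+h=1/2$ and $a^2+b^2=1/4$. Then

$$\cosh at\,\cosh ht\le\cosh(t/2)\le\cosh at\,\cosh bt .$$

The left inequality follows from the addition formula. The right one holds factor by factor in $\cosh x=\prod_{n\ge0}\big(1+x^2/(\pi(n+\frac12))^2\big)$. Thus $\rho_{1/2}(2bt)\le\rho(t)\le\rho_{1/2}(2ht)$. Together with $\rho\ge e^{-ht}$ and Slepian's lemma, this gives (6). ∎

### Proof of Statement 1.8

Fix $h$ and $\kappa<\kappa'$. Write $r=r_{\kappa,h}$, $R=r_{\kappa',h}$ and $r_\varepsilon(t)=r((1-\varepsilon)t)$. We must show that $\theta(R)<\theta(r)$.

***Step 1.*** We claim that $R\ge r_\varepsilon$ on $[0,\varepsilon^{-1/2}]$ for small $\varepsilon$.

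Use the variable $x=\ln s(t)$, and mark functions of $x$ with a hat. The function $\psi=-\hat\rho\,'$ is positive and continuous. It is asymptotic to a constant times $e^{2x}$ at $-\infty$, and to a constant times $e^{-2hx}$ at $+\infty$. Hence $\psi(x')\le C\psi(x)$ whenever $|x-x'|\le1$. The same bound then holds for

$$D(x)=\int_0^\infty\psi(x+y)e^{-2\kappa y}dy .$$

By (3), $\hat r(x)=E\hat\rho(x+\xi/(2\kappa))$. So $\hat r=\hat\rho-D$ and $\hat r\,'=-2\kappa D$. For $0<\delta\le1$ it follows that

$$\hat r(x-\delta)-\hat r(x)\le2\kappa C\delta D(x),$$

$$\hat R(x)-\hat r(x)\ge\int_1^\infty\psi(x+y)\big(e^{-2\kappa y}-e^{-2\kappa'y}\big)dy\ge c\,D(x+1)\ge \frac cC\,D(x).$$

Thus there is a fixed $\delta>0$ with $\hat R(x)\ge\hat r(x-\delta)$ for all $x$. For $\varepsilon\le1/2$,

$$\ln s(t)-\ln s((1-\varepsilon)t)\le\tfrac12\varepsilon t\coth(t/4)\le\varepsilon(t+2).$$

On $[0,\varepsilon^{-1/2}]$ this is at most $\delta$ once $\varepsilon$ is small, which proves the claim.

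***Step 2.*** We handle large $t$ with a correlation function that has a negative tail. Let $b=h/8$, $\gamma=\kappa\wedge\frac12$ and

$$g(t)=e^{-2t^\gamma/\kappa}\cdot\frac{e^{-t}-be^{-bt}}{1-b}.$$

The first factor is a stable characteristic function. The second has Fourier transform $2(1+b)\lambda^2/[(1+\lambda^2)(b^2+\lambda^2)]\ge0$. Also $1-g(t)=O(t^\gamma)$, so $g$ is the correlation function of a GS process $Z$.

By (16), $g\le e^{-2t^\gamma/\kappa}e^{-t}\le r\le r_\varepsilon$. For large $t$ we have $g(t)\le-e^{-ht/4}$. With $\eta=\varepsilon^5$ and $\varepsilon$ small, it follows that

$$R\ge(1-\eta)r_\varepsilon+\eta g .$$

Indeed, for $t\le\varepsilon^{-1/2}$ the right side is at most $r_\varepsilon\le R$. For larger $t$ it is at most $2e^{-ht/2}-\varepsilon^5e^{-ht/4}<0$.

***Step 3.*** The proof of Statement 2.3 a) used $g\ge0$ only to bound $P(Z<\ell\text{ on }[0,T])$ from below. Royen's Gaussian correlation inequality [16] states that $\mu(A\cap B)\ge\mu(A)\mu(B)$ for a centered Gaussian measure $\mu$ and symmetric convex sets $A,B$. For any $g$ it gives

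$$P(|Z|<\ell\text{ on }[0,N])\ge P(|Z|<\ell\text{ on }[0,1])^N .$$

For $\ell=\eta^{-1/4}$ and small $\eta$, the right side is at least $e^{-N\eta^2}$ by concentration. So (11) still holds, and

$$\sqrt{\theta(R)}\le\sqrt{(1-\varepsilon)\theta(r)}+O(\varepsilon^{5/4}).$$

Since $\theta(r)>0$, the right side is less than $\sqrt{\theta(r)}$ for small $\varepsilon$.

Finally, for $H<1/2$ we get $\theta_{2,H}=\theta_{1+2H,\bar H}>\theta_{2,\bar H}$, whereas $H\bar H$ is symmetric. ∎
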